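\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pa}{\partial}
\newcommand{\hz}{\hat z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The differential systems of the chain of matrices:\\[4pt]
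determinant, tau function and spectral curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
At each site of a chain of $m$ coupled matrices with polynomial potentials, the biorthogonal polynomials satisfy a compatible system of differential, deformation and difference equations. For $m=2$ the determinant of its fundamental solution, its isomonodromic tau function and its spectral curve are known exactly.

We obtain all three for chains of any length, at every site and for arbitrary integration contours. In particular, at finite $N$ the characteristic polynomial of the differential system is the polynomial of Eynard's master loop equation, with no correction terms.

\section{Introduction}

The open chain of $m\ge2$ Hermitian matrices of size $N$ has the weight $\exp(-\frac1\hbar\tr S(M_1,\dots,M_m))$, where
\begin{equation}
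S=\sum_{l=1}^mV_l(z_l)-\sum_{l=1}^{m-1}z_lz_{l+1},\qquad
V_l(z)=\sum_{J=1}^{d_l+1}\frac{u_{l,J}}J z^J .
\end{equation}
We assume throughout that $d_l\ge2$ and $t_l:=u_{l,d_l+1}\ne0$. The model is solved by biorthogonal polynomials \cite{EM}. Bertola, Eynard and Harnad \cite{BEH} attached to each site of the chain an ODE
\[
-\hbar\,\pa_x\Psi=D(x)\Psi ,
\]
with polynomial coefficients and of size independent of $N$, together with compatible deformation equations (PDEs) and difference equations ($\Delta$E). They also showed that the spectral curves of the different sites are equivalent.

Much more is known for $m=2$. Bertola and Eynard \cite{BE} computed the traces of the matrices of this system, and from them the determinant of its fundamental solution. They asked for the higher spectral invariants and for the relation with a tau function. Berg\`ere and Eynard \cite{BgE} found all the invariants, by proving Bertola's conjecture that $\det(y-D(x))$ is the polynomial of the loop equations. Bertola and Marchal \cite{BM} extended the definition of \cite{JMU} and identified the partition function with a tau function; see also \cite{Bmom,DHL}.

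For $m\ge3$, Eynard \cite{Ey} derived a master loop equation. It is governed by a polynomial whose coefficients are expectation values of mixed traces, and it underlies the topological expansion of \cite{EPF}. To our knowledge this polynomial has not been related to $D(x)$ at finite $N$, and the results of \cite{BE,BM} have not been extended beyond two matrices.

This article proves the following, for every $m$ and every site.
\begin{itemize}
\item An explicit fundamental solution has a closed determinant, constant factor included (Theorem \ref{thdet}). This gives the traces of all the deformation matrices.
\item The tau function is the partition function times an explicit monomial in the $t_l$ (Theorem \ref{thtau}).
\item The polynomial $\det(y-D(x))$ is exactly Eynard's polynomial, normalized to be monic (Theorem \ref{thcurve}). This is the main result.
\end{itemize}
The proof in \cite{BgE} starts from a determinantal formula for the mixed resolvent of two matrices. We use instead a factorization property (Lemma \ref{lemfact}): a certain single-trace insertion turns the Vandermonde determinant into another Slater determinant. This also gives a new and short proof for $m=2$.

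\begin{remark}[Notation]\rm
Semi-infinite matrices are indexed from $0$. We write $M_-$ for the strictly lower triangular part of $M$, and $M_\ge=M-M_-$. The projector on the indices $n<N$ is $\Pi$. We set
\begin{align*}
r_l&=d_1\cdots d_{l-1},& \alpha_1&=1,& \alpha_{l+1}&=t_l\alpha_l^{d_l},\\
s_l&=d_{l+1}\cdots d_m,& \beta_m&=1,& \beta_{l-1}&=t_l\beta_l^{d_l},
\end{align*}
and $s_{m+1}=0$. The {\em mirror image} of a statement is obtained by reversing the order of the sites, reversing all products and transposing all matrices.
\end{remark}

\section{Biorthogonal polynomials: definitions and properties}

There are $d_l+1$ rays on which $t_lz^{d_l+1}/\hbar>0$. Number them from $0$, and let $\gamma_{l,i}$ $(1\le i\le d_l)$ come in along ray $0$ and go out along ray $i$. Fix any complex linear combination $\varkappa$ of the products $\gamma_{1,i_1}\times\dots\times\gamma_{m,i_m}$. For $f\in\cL:=\mathbb C[z_1]$ and $g\in\cR:=\mathbb C[z_m]$ put
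\begin{equation}
\la f|g\ra=\int_\varkappa f(z_1)g(z_m)\,\e^{-S/\hbar}\,\dd z,\qquad
Z_N=\det\big(\la z_1^a|z_m^b\ra\big)_{0\le a,b<N}.
\end{equation}
The integrals converge absolutely because $d_l\ge2$. In the Hermitian case $\varkappa=\mathbb R^m$, and $Z_N$ is the matrix integral up to a factor independent of the potentials \cite{EM}.

As usual we assume that the $Z_n$ do not vanish; each statement below involves only finitely many of them. There are then monic polynomials $\pi_n\in\cL$, $\sigma_n\in\cR$ of degree $n$ with
\[
\la\pi_n|\sigma_{n'}\ra=h_n\delta_{nn'},\qquad Z_N=h_0\cdots h_{N-1}.
\]

\subsection{Recursion relations}\label{secrec}

Let $\cA$ be the Weyl algebra, presented by generators $\hz_0,\dots,\hz_{m+1}$ and relations
\begin{equation}
\hz_{l-1}+\hz_{l+1}=V_l'(\hz_l)\quad(1\le l\le m),\qquad[\hz_{l+1},\hz_l]=\hbar .
\end{equation}
Any two consecutive generators generate $\cA$. It acts on $\cL$ from the right and on $\cR$ from the left, by
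\[
f\hz_1=z_1f,\qquad f\hz_0=\hbar f',\qquad\qquad \hz_mg=z_mg,\qquad\hz_{m+1}g=\hbar g'.
\]
Induction on $l$, with one integration by parts at each step, gives the {\em insertion rule}
\begin{equation}\label{insert}
\int(f\hz_l)\,\e^{-S/\hbar}\,\dd z_1\cdots\dd z_{l-1}=z_l\int f\,\e^{-S/\hbar}\,\dd z_1\cdots\dd z_{l-1}\qquad(1\le l\le m),
\end{equation}
and its mirror image. Hence $\la fO|g\ra=\la f|Og\ra=:\la f|O|g\ra$ for all $O\in\cA$.

For $1\le l\le m$, the operator $\hz_l$ raises the degree by $r_l$ on $\cL$ and by $s_l$ on $\cR$. It multiplies the leading coefficients by $\alpha_l$ and $\beta_l$ respectively. The matrices
\[
(Q_l)_{nn'}=\la\pi_n|\hz_l|\sigma_{n'}\ra/h_{n'}
\]
therefore have $r_l$ bands above the diagonal and $s_l$ below it, and the two extreme bands have no zero entries. The matrix $Q_{m+1}$ is banded and upper triangular.

From now on {\bf a site $k$ is fixed}, $1\le k\le m$, and we abbreviate
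\[
r=r_k,\quad s=s_k,\quad s'=s_{k+1},\quad\alpha=\alpha_k,\quad\beta=\beta_k,\quad Q=Q_k,\quad P=Q_{k+1}.
\]
Setting $z_k=x$, we split $S=S_L+S_R$ with
\[
S_L=V_k(x)+\sum_{l<k}\big(V_l(z_l)-z_lz_{l+1}\big),\qquad
S_R=\sum_{l>k}\big(V_l(z_l)-z_{l-1}z_l\big).
\]
The wave functions are $\psi_n(x)=\int\pi_n(z_1)\e^{-S_L/\hbar}\dd z_1\cdots\dd z_{k-1}$. By (\ref{insert}), the column $\Psi=(\psi_n)_{n\ge0}$ satisfies
\begin{equation}\label{xeq}
x\Psi=Q\Psi,\qquad-\hbar\,\pa_x\Psi=P\Psi .
\end{equation}

\subsection{Deformation equations}

Differentiating the biorthogonality relations gives
\begin{equation}\label{dpi}
\hbar\,\pa_{u_{l,J}}\pi_n=\frac1J\sum_{n'<n}(Q_l^J)_{nn'}\pi_{n'},\qquad
\hbar\,\pa_{u_{l,J}}\ln h_n=-\frac1J(Q_l^J)_{nn}.
\end{equation}
It follows that
\begin{equation}\label{ueq}
\hbar\,\pa_{u_{l,J}}\Psi=U_{l,J}\Psi,\qquad
U_{l,J}=\begin{cases}-\frac1J(Q_l^J)_\ge,& l\le k,\\[2pt] \frac1J(Q_l^J)_-,& l>k.\end{cases}
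\end{equation}

\subsection{Folding}

Let $N\ge s$. The {\em window} is the set of $r+s$ indices $N-s\le n\le N+r-1$, and $\Psi_N$ is the corresponding part of $\Psi$.

Row $n-r$ of $x\Psi=Q\Psi$ eliminates a component $n\ge N+r$, and row $n+s$ eliminates a component $n<N-s$. Every component thus becomes a combination of those in the window, with coefficients polynomial in $x$. Only rows of index at least $s$ are used. This is the folding of \cite{BEH}. It turns (\ref{xeq}) and (\ref{ueq}) into
\begin{equation}\label{system}
-\hbar\,\pa_x\Psi_N=D(x)\Psi_N,\qquad
\hbar\,\pa_{u_{l,J}}\Psi_N=\mathcal U_{l,J}(x)\Psi_N,\qquad
\Psi_{N+1}=\mathbf a(x)\Psi_N ,
\end{equation}
where the three matrices are polynomial in $x$ and depend on $N$.

\section{The fundamental system}

\subsection{Construction}

We adapt the Cauchy transforms used for $m=2$ in \cite{KM,BM}. Put
\[
\xi=x-\hz_k,\qquad\eta=y-\hz_{k+1},\qquad[\eta,\xi]=\hbar .
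\]
By Euclidean division, each $f\in\cL$ is uniquely of the form $\sum_{a<r}z_1^aF_a(\hz_k)$ with polynomials $F_a$. Let $[f]$ be the row $(F_a(x))_{a<r}$. We identify it with the remainder of $f$ modulo $\cL\xi$, a polynomial of degree less than $r$. In the same way $g\in\cR$ has a remainder $[g]$ modulo $\xi\cR$, a column of length $s$.

Let $C_L(x)$ have rows $[z_1^a\hz_{k+1}]$, $a<r$, and let $C_R(x)$ have columns $[\hz_{k+1}z_m^b]$, $b<s$. Define the period matrices
\[
(\Xi_L)_{a\gamma}=\int_\gamma z_1^a\,\e^{-S_L/\hbar},\qquad(\Xi_R)_{\gamma b}=\int_\gamma z_m^b\,\e^{-S_R/\hbar}.
\]
Here $\gamma$ runs over the $r$ product contours in $z_1,\dots,z_{k-1}$, respectively the $s$ product contours in $z_{k+1},\dots,z_m$. The insertion rule gives
\begin{equation}\label{bare}
\int_\gamma f\,\e^{-S_L/\hbar}=([f]\Xi_L)_\gamma,\qquad
-\hbar\,\Xi_L'=C_L\Xi_L,\qquad\hbar\,\Xi_R'=\Xi_RC_R .
\end{equation}
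Let $\Sigma_L(x)$ and $\Sigma_R(x)$ be the sums of the critical values of $S_L$ and $S_R$ in their integration variables, counted with multiplicity. At the ends of the chain, $\Sigma_L=V_1(x)$ for $k=1$ and $\Sigma_R=0$ for $k=m$. Appendix \ref{appper} shows that
\begin{equation}\label{periods}
\det\Xi_L=\epsilon_L\Big(\frac{(2\pi\hbar)^{k-1}}{\alpha}\Big)^{r/2}\e^{-\Sigma_L/\hbar},\qquad
\det\Xi_R=\epsilon_R\Big(\frac{(2\pi\hbar)^{m-k}}{\beta}\Big)^{s/2}\e^{-\Sigma_R/\hbar},
\end{equation}
with $\epsilon_L^4=\epsilon_R^4=1$. In particular both matrices are invertible.

The symbol $\xi^{-1}$ in a pairing means either the insertion of $1/(x-z_k)$, for $x$ off the contours, or its formal expansion in $1/x$. The algebraic identities below hold in both readings. For $a<r$ and $b<s$ set
\begin{gather*}
p_n=[\pi_n],\qquad q_n=[\sigma_n]/h_n,\qquad\cC_{ab}=\la z_1^a|\xi^{-1}|z_m^b\ra,\\
c_{nb}=\la\pi_n|\xi^{-1}|z_m^b\ra,\qquad\check c_{an}=\la z_1^a|\xi^{-1}|\sigma_n\ra/h_n .
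\end{gather*}
Thus $p,c$ have rows indexed by $n$, and $q,\check c$ have columns indexed by $n$. Define
\begin{equation}
\Gamma=(p,\ c),\qquad\check\Gamma=\binom{\check c}{-q},\qquad
\Xi=\Xi_L\oplus\Xi_R^{-1},\qquad\bPsi_N=\Gamma_N\,\Xi ,
\end{equation}
where $\Gamma_N$ is the square matrix formed by the rows of $\Gamma$ in the window.

\begin{lemma}\label{lemsol}
For $N\ge s+s'$ the matrix $\bPsi_N$ solves the ODE and the $\Delta$E in (\ref{system}), and
\begin{equation}\label{DGamma}
D\,\Gamma_N=\Gamma_N(C_L\oplus C_R)-\hbar\,\Gamma_N' .
\end{equation}
For $N\ge2s+s'$ it also solves all the PDEs.
\end{lemma}

\pf The columns of $p\,\Xi_L$ are wave functions, so only $c\,\Xi_R^{-1}$ needs attention. Suppose that $O\in\cA$ raises the degree on $\cR$ by at most $\delta$. Then $Oz_m^b=[Oz_m^b]+\xi g$ with $\deg g<\delta$, so
\begin{equation}\label{key}
\la\pi_n|\xi^{-1}|Oz_m^b\ra=c_n[Oz_m^b]\qquad(n\ge\delta).
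\end{equation}
With $O=\hz_k$ this gives $(Qc)_n=xc_n$ for $n\ge s$, which are the rows used in the folding. With $O=\hz_{k+1}$ and $\hz_{k+1}\xi^{-1}=\xi^{-1}\hz_{k+1}+\hbar\xi^{-2}$ it gives $(Pc)_n=c_nC_R-\hbar c_n'$ for $n\ge s'$. Together with (\ref{bare}), this proves the first statement.

Now apply $\hbar\,\pa_{u_{l,J}}$ to $c_n$. The derivative acts on $\pi_n$ through (\ref{dpi}), and it also inserts $-z_l^J/J$. If $l\le k$, the insertion acts on $\pi_n$ as $-\hz_l^J/J$ and $\Xi_R$ does not vary, which gives (\ref{ueq}). If $l>k$, use (\ref{key}) with $O=\hz_l^J$ and $\delta=Js_l\le s+s'$. For $n\ge s+s'$ the insertion then cancels against the derivative of $\Xi_R^{-1}$, which again gives (\ref{ueq}). \qed

\subsection{Christoffel--Darboux formula}

Let $\mu_{nb}=\la\pi_n|z_m^b\ra$ and $\nu_{an}=\la z_1^a|\sigma_n\ra/h_n$. They vanish for $n\ge s$ and $n\ge r$ respectively. From the definitions,
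\begin{gather*}
(x-Q)\Gamma=(0,\ \mu),\qquad\check\Gamma(x-Q)=\binom\nu0,\\
\nu p=\mathbf 1,\qquad q\mu=\mathbf 1,\qquad\nu c=\check c\mu=\cC .
\end{gather*}
For $N\ge s$ we have $\Pi\mu=\mu$, and these relations give
\[
\Big\{\check\Gamma(\tilde x)[\Pi,Q]+\binom\nu0(\mathbf 1-\Pi)\Big\}\Gamma(x)
=(x-\tilde x)\check\Gamma(\tilde x)\Pi\Gamma(x)+
\begin{pmatrix}\mathbf 1&\cC(x)-\cC(\tilde x)\\0&\mathbf 1\end{pmatrix}.
\]
The nonzero columns of the matrix in braces lie in the window. Setting $\tilde x=x$ shows that they form $\Gamma_N^{-1}$. Differentiating in $x$ before setting $\tilde x=x$ yields
\begin{equation}\label{CD}
\Gamma_N^{-1}\Gamma_N'=\check\Gamma\,\Pi\,\Gamma+\begin{pmatrix}0&\cC'\\0&0\end{pmatrix}.
\end{equation}
For $m=2$, kernel representations of this kind appear in \cite{BgE}.

\subsection{Determinant of the fundamental system}

Consider the following $N+r$ linear forms on polynomials $f\in\cL$ of degree less than $N+r$:
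\[
f\mapsto[f]_a\quad(a<r),\qquad f\mapsto\la f|\xi^{-1}|z_m^b\ra\quad(b<N).
\]
Let $\mathcal N$ be their determinant on a basis of monic polynomials of successive degrees. We compute it in two ways.

First use the basis $z_1^a$ $(a<r)$, $z_1^n\xi$ $(n<N)$. The matrix becomes block triangular, with the identity and the moment matrix on the diagonal. Hence $(-\alpha)^N\mathcal N=Z_N$.

Next use the basis $\pi_n$, and replace the $z_m^b$ $(b<N)$ by $z_m^b$ $(b<s)$, $\xi\sigma_{n'}$ $(n'<N-s)$. The last $N-s$ columns become $h_n\delta_{nn'}$. Hence
\[
(-\beta)^{N-s}\mathcal N=(-1)^{(N-s)(r+s)}Z_{N-s}\det\Gamma_N .
\]
Comparing the two results,
\begin{equation}\label{detGamma}
\det\Gamma_N=(-1)^{N(r+s)+rs}\,\alpha^{-N}\beta^{N-s}\,Z_N/Z_{N-s}.
\end{equation}
Together with (\ref{periods}) this proves the following.

\begin{theorem}\label{thdet}
For $N\ge s$,
\begin{equation}\label{det}
\boxed{\ \det\bPsi_N(x)=\epsilon\,(-1)^{N(r+s)}(2\pi\hbar)^{\frac{(k-1)r-(m-k)s}2}\,
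\frac{\beta^{N-s/2}}{\alpha^{N+r/2}}\,\frac{Z_N}{Z_{N-s}}\,\e^{(\Sigma_R(x)-\Sigma_L(x))/\hbar}\ }
\end{equation}
where $\epsilon$ is a fourth root of unity, fixed by the ordering of the contours and the branches of the square roots.
\end{theorem}

So $\bPsi_N$ is a fundamental solution in the ranges of Lemma \ref{lemsol}, and Liouville's formula gives all the traces:
\begin{gather*}
\tr D=\Sigma_L'-\Sigma_R',\\
\tr\mathcal U_{l,J}=\pa_{u_{l,J}}\Big(\Sigma_R-\Sigma_L+\hbar\ln\frac{\beta^{N-s/2}Z_N}{\alpha^{N+r/2}Z_{N-s}}\Big).
\end{gather*}
For $m=2$ and $k=1$, dividing row $n$ by $\sqrt{h_n}$ turns (\ref{det}) into the determinant formula of \cite{BE}, now with its constant. The contour integral in that formula is to be read as a residue at infinity, in agreement with the trace of the ODE found there.

\subsection{Tau function}

In this subsection $\Gamma_N$ is a formal series and $\res$ is the coefficient of $x^{-1}$. In the window, column $a$ of $p$ is $O(x^{\lfloor(N+r-1-a)/r\rfloor})$ and column $b$ of $c$ is $O(x^{-\lceil(N-b)/s\rceil})$. These exponents add up to zero. By (\ref{detGamma}),
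\[
\Gamma_N=G\,Y,\qquad Y=(\mathbf 1+O(x^{-1}))\,x^\Lambda,
\]
where $G$ is invertible and independent of $x$, and $\Lambda$ is the diagonal matrix of the exponents. We shall see that $\dd\Xi\,\Xi^{-1}$ is polynomial in $x$, where $\dd$ is the differential in all the $u_{l,J}$. This is the setting of \cite[Definition 3.1]{BM}, with $\Xi$ as bare solution. The tau function is defined there by
\begin{equation}\label{taudef}
\dd\ln\tau_N=\res\tr\big(Y^{-1}Y'\,\dd\Xi\,\Xi^{-1}\big).
\end{equation}

Put $\cH_L=\dd\Xi_L\,\Xi_L^{-1}$ and $\cH_R=\Xi_R^{-1}\dd\Xi_R$. Since $Y^{-1}Y'=\Gamma_N^{-1}\Gamma_N'$, formula (\ref{CD}) turns the right side of (\ref{taudef}) into
\begin{equation}\label{omega}
\sum_{n<N}\res\big(p_n\cH_L\check c_n+c_n\cH_Rq_n\big).
\end{equation}

Take $u=u_{l,J}$ with $l\le k$, so that $\cH_R(\pa_u)=0$ and $\pa_u\beta=0$. For $f=\sum_az_1^aF_a(\hz_k)$, let $\dot f$ be the $u$-derivative of $f$ at fixed $F_a$. Differentiating the first identity in (\ref{bare}) gives
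\[
[f]\,\cH_L(\pa_u)=\Big[\dot f-\frac1{J\hbar}f\hz_l^J\Big].
\]
In particular $\cH_L$ is polynomial in $x$. The polynomial $z_1^a\hz_k^j$ has degree $n=a+rj$ and leading coefficient $\alpha^j$. So the linear map $f\mapsto\dot f$ is triangular, with $n$-th diagonal entry $\lfloor n/r\rfloor\,\pa_u\ln\alpha$. Moreover $\res([f]\check c_n)=\la f|\sigma_n\ra/h_n$ for every $f$. By (\ref{dpi}), the $n$-th term of (\ref{omega}) evaluated on $\pa_u$ is therefore
\[
\lfloor n/r\rfloor\,\pa_u\ln\alpha+\pa_u\ln h_n .
\]
The case $l>k$ is the mirror image. Summing over $n$, we obtain the second result.

\begin{theorem}\label{thtau}
For $N\ge2s+s'$, the tau function of the system (\ref{system}) is, up to a factor independent of the potentials,
\begin{equation}
\boxed{\ \tau_N=\alpha^{\sum_{n<N}\lfloor n/r\rfloor}\ \beta^{\sum_{n<N}\lfloor n/s\rfloor}\ Z_N\ }
\end{equation}
\end{theorem}

For $m=2$ and $k=1$ this agrees with \cite[eq.~(3.38)]{BM}.

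\section{Spectral curve of the differential system}

\subsection{Expectation values of ordered traces}

We need a definition of mixed traces that makes sense for every $\varkappa$. Let $\mathcal F$ be the algebra generated by noncommuting symbols $M_0,\dots,M_{m+1}$, subject only to $M_{l-1}+M_{l+1}=V_l'(M_l)$. It is free on any two consecutive symbols.

Let $\hz_{l,i}$ be the copy of $\hz_l$ in the $i$-th factor of $\cA^{\otimes N}$. The {\em representation at site $l$} of $\mathcal F$ $(1\le l\le m)$ is given by the $N\times N$ matrices
\begin{equation}\label{lax}
(M_l)_{ij}=\delta_{ij}\hz_{l,i},\qquad
(M_{l+1})_{ii}=\hz_{l+1,i},\qquad
(M_{l+1})_{ij}=\frac{-\hbar}{\hz_{l,i}-\hz_{l,j}}\quad(i\ne j).
\end{equation}
This is the Lax pair of the quantum Calogero system \cite{UHW}. With $\be=(1,\dots,1)^t$ it satisfies
\begin{equation}\label{rankone}
[M_{l+1},M_l]=\hbar\,\be\be^t .
\end{equation}
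Let $\Omega_L\in\cL^{\otimes N}$ and $\Omega_R\in\cR^{\otimes N}$ be the Vandermonde determinants. For $O\in\cA^{\otimes N}$ put
\begin{equation}\label{expect}
\la O\ra=\frac{\la\Omega_L|O|\Omega_R\ra}{N!\,Z_N}.
\end{equation}
The next lemma is a consequence of Harish-Chandra's theorem on radial parts. It is proved in Appendix \ref{apprad}.

\begin{lemma}\label{lemrad}
For $w\in\mathcal F$, the operator $\Tr w:=\be^tw\,\be$ is a symmetric element of $\cA^{\otimes N}$. It is the same in the representations at all sites. For the Hermitian chain and an ordered word $w=M_1^{a_1}\cdots M_m^{a_m}$, the number $\la\Tr w\ra$ is the expectation of $\tr w$ in the matrix integral.
\end{lemma}

The Vandermonde determinant $\Delta(\zeta)$ satisfies $\pa_i\Delta=\Delta\sum_{j\ne i}(\zeta_i-\zeta_j)^{-1}$. This says that $M_{m+1}\be\,\Omega_R=0$ at site $m$, and that $\Omega_L\be^tM_0=0$ at site $1$. By Lemma \ref{lemrad},
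\begin{equation}\label{vacuum}
\Tr(wM_{m+1})\,\Omega_R=0,\qquad\Omega_L\Tr(M_0w)=0\qquad(w\in\mathcal F).
\end{equation}

\subsection{The loop polynomial}

Define polynomials $x_0,\dots,x_{m+1}$ in $(x,y)$ by
\[
x_k=x,\qquad x_{k+1}=y,\qquad x_{l-1}+x_{l+1}=V_l'(x_l)\quad(1\le l\le m).
\]
In the variable $y$, the polynomials $x_0$ and $x_{m+1}$ have degrees $r$ and $s$. Their leading coefficients $\lambda_L,\lambda_R$ are nonzero constants. Put
\[
X_l=x_l-M_l,\qquad W_l=\frac{V_l'(x_l)-V_l'(M_l)}{x_l-M_l}.
\]
Let $W_{a,b}$ be the sum of all terms obtained from the ordered product $W_a\cdots W_b$ by replacing any number of disjoint adjacent pairs $W_lW_{l+1}$ by $-1$. By convention $W_{a,a-1}=1$ and $W_{a,a-2}=0$. For example,
\[
W_{1,2}=W_1W_2-1,\qquad W_{1,3}=W_1W_2W_3-W_1-W_3 .
\]
The polynomial of the master loop equation \cite[eq.~(18)]{Ey} is, in this notation,
\begin{equation}
E_N(x,y)=x_0\,x_{m+1}-\hbar\,\la\Tr W_{1,m}\ra .
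\end{equation}

We shall use three identities in $\mathcal F[x,y]$:
\begin{align}
X_{k+1}W_{k+1,m}-X_kW_{k+2,m}&=X_{m+1},\label{BR}\\
W_{1,k}X_k-W_{1,k-1}X_{k+1}&=X_0,\label{BL}\\
W_{1,k}W_{k+1,m}-W_{1,k-1}W_{k+2,m}&=W_{1,m}.\label{split}
\end{align}
The last one sorts the terms of $W_{1,m}$ according to whether the pair $W_kW_{k+1}$ is replaced. For the first two, note that
\begin{gather*}
X_{l-1}+X_{l+1}=X_lW_l=W_lX_l,\\
W_{a,b}=W_aW_{a+1,b}-W_{a+2,b}=W_{a,b-1}W_b-W_{a,b-2}.
\end{gather*}
These show that the left sides of (\ref{BR}) and (\ref{BL}) do not depend on the index $k$. Their values are then read at $k=m$ and $k=0$.

As a first consequence,
\begin{equation}\label{charC}
x_{m+1}=\lambda_R\det(y-C_R),\qquad x_0=\lambda_L\det(y-C_L).
\end{equation}
Indeed, substitute $M_l=\hz_l$ in (\ref{BR}) and apply it to $1\in\cR$. The polynomial $v=W_{k+1,m}1$ has degree $\sum_{l>k}(d_l-1)s_l=s-1$ and a nonzero constant leading coefficient. It satisfies $(y-C_R)v=x_{m+1}\cdot1$. So $\det(y-C_R)$ vanishes on the curve $x_{m+1}=0$. The polynomial $x_{m+1}$ is irreducible, because $(x,y)\mapsto(x_m,x_{m+1})$ is a polynomial automorphism of the plane. Comparing leading terms in $y$ gives the first formula. The second is its mirror image.

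\subsection{Reduction to a determinant of size $N$}

We now work over $\mathbb C(x,y)$, and over $\mathbb C(y)((1/x))$ when $\xi^{-1}$ occurs. Put $G_L=(y-C_L)^{-1}$ and $G_R=(y-C_R)^{-1}$. Define linear operators on $\cL$ and $\cR$ by
\begin{equation}
fT_L=f\xi+\hbar\,[f]G_L,\qquad T_Rg=\xi g-\hbar\,G_R[g].
\end{equation}
Let $N\ge s+s'$. By (\ref{DGamma}) and (\ref{CD}),
\[
\Gamma_N^{-1}(y-D)\Gamma_N=\begin{pmatrix}y-C_L&\hbar\,\cC'\\0&y-C_R\end{pmatrix}+\hbar\,\check\Gamma\,\Pi\,\Gamma .
\]
Factor out the block triangular matrix, and use $\det(\mathbf 1+AB)=\det(\mathbf 1+BA)$ and (\ref{charC}). This gives
\[
\lambda_L\lambda_R\det(y-D)=x_0x_{m+1}\det_{n,n'<N}\big(\mathbf 1+\hbar\,pG_L\check c-\hbar\,cG_Rq+\hbar^2pG_L\cC'G_Rq\big)_{nn'}.
\]
Since $\cC'_{ab}=-\la z_1^a|\xi^{-2}|z_m^b\ra$, the four terms of the last matrix are the four terms of $\la\pi_nT_L|\xi^{-2}|T_R\sigma_{n'}\ra/h_{n'}$. Write $\xi_i,\eta_i$ for the copies of $\xi,\eta$ in the $i$-th factor of $\cA^{\otimes N}$. Then
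\begin{equation}\label{reduced}
\lambda_L\lambda_R\det(y-D)=\frac{x_0x_{m+1}}{N!\,Z_N}\,
\big\la\Omega_LT_L^{\otimes N}\big|(\xi_1\cdots\xi_N)^{-2}\big|T_R^{\otimes N}\Omega_R\big\ra .
\end{equation}

\subsection{Factorization}

The two Slater determinants in (\ref{reduced}) are produced by single traces. Put
\[
w_L=\Tr(W_{1,k-1}X_k^{-1}),\qquad w_R=\Tr(X_k^{-1}W_{k+1,m}).
\]

\begin{lemma}\label{lemfact}
For every $N\ge1$,
\begin{align*}
\xi_1\cdots\xi_N\,(x_{m+1}-\hbar w_R)\,\Omega_R&=x_{m+1}\,T_R^{\otimes N}\Omega_R,\\
\Omega_L\,(x_0-\hbar w_L)\,\xi_1\cdots\xi_N&=x_0\,\Omega_LT_L^{\otimes N}.
\end{align*}
\end{lemma}

\pf The second identity is the mirror image of the first. The sign in $T_L$ arises because the mirror image of $y-C_R$ is $x_{k-1}-(V_k'(x)-C_L)=-(y-C_L)$.

Let $\Theta$ be the left side of the first identity. We characterize it by a bound on its degree and a divisibility condition.

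{\em Degree.} At site $k$ we have $X_k=\operatorname{diag}(\xi_i)$. Let $e_n$ be the elementary symmetric polynomials in the $\xi_i$. From $\prod_{j\ne i}\xi_j=\sum_{n<N}(-1)^ne_{N-1-n}\xi_i^n$ we get
\[
\Theta=x_{m+1}e_N\Omega_R-\hbar\sum_{n<N}(-1)^ne_{N-1-n}\Tr(X_k^nW_{k+1,m})\,\Omega_R .
\]
By Lemma \ref{lemrad}, $\Theta$ is an antisymmetric element of $\cR^{\otimes N}$, and the traces may be computed at site $m$. There the entries of $M_l$ raise the total degree of a rational function by at most $s_l$. So those of $W_{k+1,m}$ raise it by at most $s-1$, and the operators in the sum raise it by at most $Ns-1$. Hence $\Theta$ has total degree $Ns+\binom N2$, and the same top-degree part as $x_{m+1}T_R^{\otimes N}\Omega_R$.

{\em Divisibility.} We claim that $\eta_1\Theta\in\xi_1\cR^{\otimes N}$. The module $\cR^{\otimes N}$ is free over the polynomials in $\hz_{k,1},\dots,\hz_{k,N}$. We may therefore invert the differences $\hz_{k,i}-\hz_{k,j}=\xi_j-\xi_i$ and work at site $k$, without affecting divisibility by $\xi_1$.

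The equations (\ref{vacuum}) with $w=M_k^n$, $n<N$, form a Vandermonde system for the components of $M_{m+1}\be\,\Omega_R$. These components therefore vanish at site $k$ too. Let $v_i$ be the components of $W_{k+1,m}\be\,\Omega_R$. Applying the first row of (\ref{BR}) to $\be\,\Omega_R$ gives
\begin{equation}\label{SD}
\eta_1v_1+\hbar\sum_{i\ne1}\frac{v_i}{\xi_i-\xi_1}\equiv x_{m+1}\Omega_R\pmod{\xi_1}.
\end{equation}
On the other hand,
\[
\Theta=\xi_1\Theta_1-\hbar\,\xi_2\cdots\xi_N\,v_1,\qquad
\Theta_1=\xi_2\cdots\xi_N\Big(x_{m+1}\Omega_R-\hbar\sum_{i\ne1}\frac{v_i}{\xi_i}\Big),
\]
where the denominators $\xi_i$ cancel against the prefactor. Since $[\eta_1,\xi_1]=\hbar$,
\[
\eta_1\Theta\equiv\hbar\,\xi_2\cdots\xi_N\Big(x_{m+1}\Omega_R-\hbar\sum_{i\ne1}\frac{v_i}{\xi_i}-\eta_1v_1\Big)\pmod{\xi_1}.
\]
This vanishes by (\ref{SD}), which proves the claim.

{\em Conclusion.} Let $\mathcal K=\{g\in\cR:[\eta g]=0\}$. The claim and antisymmetry give $\Theta\in\bigwedge^N\mathcal K$. We have $[\eta\xi g]=\hbar[g]$, and $[\eta v]=(y-C_R)v$ when $\deg v<s$. So $T_R$ maps $\cR$ into $\mathcal K$, and $\mathcal K$ has no nonzero element of degree less than $s$. It follows that the $T_Rz_m^n$, of degrees $s+n$, form a basis of $\mathcal K$.

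The wedge products of these basis elements have linearly independent top-degree parts. Only one of them, $T_R^{\otimes N}\Omega_R$, has total degree as small as $Ns+\binom N2$. Hence $\Theta$ is a multiple of it, and the top-degree parts fix the factor. \qed

\subsection{Identification of the two polynomials}

Inserting Lemma \ref{lemfact} in (\ref{reduced}) gives
\begin{equation}\label{product}
\lambda_L\lambda_R\det(y-D)=\big\la(x_0-\hbar w_L)(x_{m+1}-\hbar w_R)\big\ra .
\end{equation}
It remains to evaluate the right side. This is a loop equation at site $k$. By (\ref{BR}), (\ref{BL}) and (\ref{split}),
\[
W_{1,k-1}[X_{k+1},X_k^{-1}]W_{k+1,m}=W_{1,m}-X_0X_k^{-1}W_{k+1,m}-W_{1,k-1}X_k^{-1}X_{m+1}.
\]
At site $k$, (\ref{rankone}) gives $[X_{k+1},X_k^{-1}]=-\hbar X_k^{-1}\be\be^tX_k^{-1}$. Multiply by $\be^t$ on the left and $\be$ on the right, take expectations, and use (\ref{vacuum}) to drop $M_0$ and $M_{m+1}$:
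\[
-\hbar\la w_Lw_R\ra=\la\Tr W_{1,m}\ra-x_0\la w_R\ra-x_{m+1}\la w_L\ra .
\]
So the right side of (\ref{product}) equals $E_N$, and we have proved the main result.

\begin{theorem}\label{thcurve}
For every $m\ge2$, every site $k$, every $\varkappa$ and every $N\ge s_k+s_{k+1}$,
\begin{equation}
\boxed{\ \lambda_L\lambda_R\det\big(y-D(x)\big)=\big(V_1'(x_1)-x_2\big)\big(V_m'(x_m)-x_{m-1}\big)-\hbar\,\la\Tr W_{1,m}\ra\ }
\end{equation}
where $x_k=x$, $x_{k+1}=y$ and $x_{l-1}+x_{l+1}=V_l'(x_l)$. At the last site, $k=m$, this covers all $N\ge1$.
\end{theorem}

For $m=2$ this is the theorem of \cite{BgE}. For three Hermitian matrices the right side is
\[
\big(V_1'(x_1)-x_2\big)\big(V_3'(x_3)-x_2\big)-\hbar\,\big\la\tr(W_1W_2W_3-W_1-W_3)\big\ra .
\]
In general the right side depends on $k$ only through the choice of coordinates $(x_k,x_{k+1})$. The spectral duality of \cite{BEH} is therefore a consequence.

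\begin{corollary}
The coefficients of $\det(y-D(x))$ and the $d_1\cdots d_m$ moments
\[
\la\Tr M_1^{a_1}\cdots M_m^{a_m}\ra,\qquad0\le a_l<d_l,
\]
determine each other by affine formulas whose coefficients depend only on the potentials and $\hbar$.
\end{corollary}

\pf On the curve $x_0=0$, each $x_l$ with $1\le l\le m$ is a polynomial of degree $r_l$ in $x_1$. The monomials $\prod_lx_l^{d_l-1-a_l}$ thus have distinct degrees there, and are linearly independent. The coefficient of such a monomial in $W_{1,m}$ is $t_1\cdots t_mM_1^{a_1}\cdots M_m^{a_m}$ plus shorter ordered words with exponents at most $a_l$. The resulting linear system is triangular and invertible. \qed

\section{Conclusion}

The determinant, the tau function and the spectral curve of the two-matrix model all have exact counterparts at each site of a chain of any length. In particular, the curve that controls the large $N$ expansion of the chain is, already at finite $N$, the spectral curve of an isomonodromic system.

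We have not treated Gaussian sites ($d_l=1$), nor rational $V_l'$ and hard edges, for which the two-matrix systems were constructed in \cite{Bsc}. The tau function is understood in the sense of \cite{BM}, relative to the bare solution $\Xi$.

\appendix
\section{Proof of formula (\ref{periods})}\label{appper}

Determinants of periods are well known to be expressed by critical values; see \cite{Sab}, and \cite{BPM} for exponential periods in one variable. We include a proof of the case needed here.

Give $z_l$ the weight $1/(d_l+1)$, for $l<k$. Then $S_L=F_0+F_1$, where $F_0=\sum_{l<k}t_lz_l^{d_l+1}/(d_l+1)$ and every monomial of $F_1$ has weight less than $1$. Put $F_\theta=F_0+\theta F_1$. Let $I(\theta)$ be the determinant of the integrals $\int_\gamma z^a\e^{-F_\theta/\hbar}$, where $z^a=\prod_{l<k}z_l^{a_l}$ and $0\le a_l<d_l$.

Under the integral sign, for any polynomial $g$,
\[
t_lz_l^{d_l}g\equiv-\theta g\,\pa_lF_1+\hbar\,\pa_lg .
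\]
Both terms on the right lower the weight, and the second lowers it by exactly $1$. Use this rule to reduce $F_1z^a$ to the monomials $z^b$ with $b_l<d_l$. A term containing $\hbar$ has weight smaller than that of $z^a$, so it cannot contribute to the coefficient of $z^a$. The trace of the reduction matrix is therefore the trace of multiplication by $F_1$ in the Jacobian algebra of $F_\theta$, of which the $z^a$ are a basis. Hence
\[
-\hbar\,I'(\theta)=I(\theta)\sum_{\rm crit}F_1=I(\theta)\,\frac{\dd}{\dd\theta}\sum_{\rm crit}F_\theta .
\]
The last equality is immediate when the critical points are simple. This is the generic case, and both sums are polynomial in $\theta$ and in the coefficients of $F_1$, so it always holds. Thus $I(1)=I(0)\,\e^{-\Sigma_L/\hbar}$.

At $\theta=0$ the matrix is a Kronecker product. Consider one factor, with $n=d_l+1$, $\omega=\e^{2\pi i/n}$ and $t=t_l$. Its entries are
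\[
\frac{\omega^{jb}-1}n\Big(\frac{n\hbar}t\Big)^{b/n}\,\Gamma\Big(\frac bn\Big),\qquad1\le j,b<n ,
\]
where $\Gamma$ is Euler's function. We have $\det(\omega^{jb}-1)^2=\pm n^n$ and $\prod_b\Gamma(b/n)=(2\pi)^{(n-1)/2}n^{-1/2}$. So the determinant of this factor is $(2\pi\hbar/t_l)^{d_l/2}$ times a fourth root of unity. Up to such a root, $I(0)=\prod_{l<k}(2\pi\hbar/t_l)^{r/2}$.

Finally, by (\ref{insert}) the monomial $z^a$ may be replaced by $1\cdot\hz_1^{a_1}\cdots\hz_{k-1}^{a_{k-1}}\in\cL$. These polynomials take each degree $0,\dots,r-1$ exactly once. The product of their leading coefficients is
\[
\prod_{l<k}\alpha_l^{r(d_l-1)/2}=\Big(\frac{\alpha}{t_1\cdots t_{k-1}}\Big)^{r/2}.
\]
Dividing $I(1)$ by this product gives $\det\Xi_L$. The same argument applied to $S_R$ gives $\det\Xi_R$. \qed

\section{Proof of Lemma \ref{lemrad}}\label{apprad}

Let $A$ be an $N\times N$ matrix variable with eigenvalues $\zeta_i$, and let $B_{ij}=\hbar\,\pa/\pa A_{ji}$. A conjugation-invariant polynomial differential operator $O$ has a radial part $\rho(O)$. It is defined by $\rho(O)(\Delta F)=\Delta\,OF$ on diagonal matrices, for invariant functions $F$.

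Harish-Chandra's theorem \cite{HC} states that $\rho$ is an algebra homomorphism into the symmetric differential operators in $\zeta$ with polynomial coefficients. For polynomial $V$ it satisfies
\[
\rho(\tr V(A))=\sum_iV(\zeta_i),\qquad\rho(\tr V(B))=\sum_iV(\hbar\,\pa_i).
\]

{\em Radial part of a trace.} Let $G(A)$ be an equivariant matrix function. On diagonal matrices it is diagonal, with entries $G_i$. Equivariance determines its derivatives in the off-diagonal directions, and gives
\[
(BG)_i=\hbar\,\pa_iG_i+\hbar\sum_{j\ne i}\frac{G_i-G_j}{\zeta_i-\zeta_j},
\]
that is,
\[
\Delta\,(BG)_i=\hbar\,\pa_i(\Delta G_i)-\hbar\sum_{j\ne i}\frac{\Delta G_j}{\zeta_i-\zeta_j}.
\]
So $A$ and $B$ act on the column $(\Delta G_i)$ by the matrices (\ref{lax}). Write $w=w_l(M_l,M_{l+1})$ and start from $G=F\mathbf 1$. It follows that $\Tr w$ at site $l$ is $\rho(\tr w_l(A,B))$, with $(\zeta_i,\hbar\,\pa_i)$ replaced by $(\hz_{l,i},\hz_{l+1,i})$. In particular it is a symmetric element of $\cA^{\otimes N}$.

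{\em Change of site.} We use a symmetry familiar from the theory of Calogero--Moser spaces (compare \cite{EG}). The substitutions
\[
(A,B)\mapsto(A,B+V'(A)),\qquad(A,B)\mapsto(A+V'(B),B)
\]
are the exponentials of the locally nilpotent derivations $-\operatorname{ad}\tr V(A)/\hbar$ and $\operatorname{ad}\tr V(B)/\hbar$. Since $\rho$ is a homomorphism, it intertwines them with the same substitutions on each pair $(\zeta_i,\hbar\,\pa_i)$. The same is then true of the composite
\[
(A,B)\to(A+B,B)\to(A+B,-A)\to(B,-A)\to(B,V_{l+1}'(B)-A).
\]
This substitution takes $w_{l+1}(A,B)$ to $w_l(A,B)$, and $(\hz_l,\hz_{l+1})$ to $(\hz_{l+1},\hz_{l+2})$. So the sites $l$ and $l+1$ give the same operator $\Tr w$.

{\em Hermitian chain.} Put
\[
\Phi(M_1)=\int\e^{-\frac1\hbar\tr(S-V_1(M_1))}\,\dd M_2\cdots\dd M_m .
\]
Identify the symbols $(M_1,M_2)$ with $(A,B)$. The integrations by parts of Section \ref{secrec}, done entry by entry, show that for an ordered word $w$ the operator $\tr w$ acts on $\Phi$ by inserting $\tr w$ under the integral.

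Apply the Harish-Chandra--Itzykson--Zuber formula $m-1$ times, as in \cite{EM}. On diagonal matrices, $\Delta\Phi$ is then a constant multiple of the image of $\Omega_R$ under the map
\[
g\mapsto\int g(z_m)\,\e^{-(S-V_1(z_1))/\hbar}\,\dd z_2\cdots\dd z_m ,
\]
applied in each factor. This map takes the actions of $\hz_1$ and $\hz_2$ to $z_1$ and $\hbar\,\pa_{z_1}$. Weyl's integration formula in $M_1$ now identifies the expectation of $\tr w$ with (\ref{expect}) for $O=\Tr w$. \qed

\end{document}
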